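\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[The optimal bending bound for convex pleated planes]{The optimal bending bound\\ for convex pleated planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much a convex pleated plane in hyperbolic $3$-space can bend along a geodesic arc of unit length. The optimal value of this constant, called $c_1$ by Epstein, Marden and Markovic, is $\pi+2\arcsin(\sinh\frac12)$. More generally, we find the optimal bound for arcs of any length up to $\arccosh 2$, identify the extremal laminations, and improve the known bound for longer arcs. The proof rests on a formula for the relative position of two support planes in terms of moment arms.
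\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bridgeman \cite{Br} states that a convex pleated plane in hyperbolic space $\Hy^3$ can bend only a bounded amount along a geodesic arc of given length. Here we find the exact bound for arcs of unit length. To set the notation, let $\mu$ be a measured geodesic lamination of $\Hy^2$, and $P\colon\Hy^2\to\Hy^3$ be the \emph{pleated plane} obtained by bending along $\mu$ \cite{EM}. We call $P$ \emph{convex} if it is a homeomorphism onto the boundary of a closed convex set $C$ with interior points, and $\mu$ is the bending measure of $\partial C$. The main examples are \emph{domes}, i.e., boundaries of the convex hulls of $\widehat\C\setminus\Omega$, where $\Omega$ is a simply connected domain in the Riemann sphere $\widehat\C=\partial\Hy^3$. The \emph{$L$-roundness} of $\mu$ is
$$
\|\mu\|_L:=\sup_\gamma\mu(\gamma),
$$
where $\gamma$ ranges over open geodesic arcs of length $L$ transverse to the lamination. Let $c_1(L)$ be the supremum of $\|\mu\|_L$ over all convex pleated planes.

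\begin{theorem}\label{thm:main}
For $0<L\leq\arccosh2=1.316\ldots$,
\begin{equation}\label{eq:exact}
c_1(L)=\pi+2\arcsin\big(\sinh(L/2)\big).
\end{equation}
In particular $c_1(1)=4.2378\ldots$. For $L>\arccosh 2$,
\begin{equation}\label{eq:long}
c_1(L)\leq \frac{3\pi}{2}+\cosh L-2.
\end{equation}
\end{theorem}

We will derive this from an estimate for the distance between two leaves in terms of the bending between them (Theorem \ref{thm:main2}). That result also shows that the extremal configuration is unique. It consists of three leaves: two opposite sides of an ideal quadrilateral, each bent through a right angle, and one diagonal.

The constant $c_1(1)$ was studied by Epstein, Marden and Markovic \cite[Thm.~4.2]{EMM} in their work on Sullivan's convex hull theorem, with the bound $c_1(1)\leq4.88$. Bridgeman, Canary and Yarmola \cite{BCY} then proved that
\begin{equation}\label{eq:bcy}
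c_1(L)\leq2\arccos\big(-\sinh(L/2)\big)=\pi+2\arcsin\big(\sinh(L/2)\big)
\end{equation}
for $L<2\arcsinh1$, and used this to lower the constant in Sullivan's theorem. See \cite{BC,BCS,BT} for related estimates and applications. To our knowledge the value of $c_1(L)$ was not known for any $L$. Pleated planes built from convex curves in $\Hy^2$ reach only $\pi+L$ (Note \ref{note:planar}). The upper bound in \eqref{eq:exact} is thus due to \cite{BCY}, although we give a different proof. What is new is the matching lower bound, the rigidity, and \eqref{eq:long}. The last of these is strictly smaller than \eqref{eq:bcy}, so \eqref{eq:bcy} is optimal precisely when $L\leq\arccosh2$. We do not determine $c_1(L)$ for larger $L$.

Our method comes from the quantitative Schur comparison theorem of Ghomi and Stavroulakis \cite{GS}. They express the change in the endpoint distance of a curve as an integral of moment arms against a curvature measure, and read off both the inequality and its equality case from that formula. We carry this out for the curve of support planes of $C$, whose arclength is the bending measure. The role of the endpoint distance is played by the inner product of the first and last normals, and the moment arms are taken about the first support plane. Section \ref{sec:bending} parametrizes the support planes by bending, and Section \ref{sec:moment} establishes the identity (Theorem \ref{thm:moment}). In Section \ref{sec:separation} we show that support planes which have separated cannot cross again. The equality conditions in the identity point to a family of domes, which we construct in Section \ref{sec:domes}. These results are put together in Section \ref{sec:main}.

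\section{Bending Measures}\label{sec:bending}

We work in Minkowski space $\R^{3,1}=\R^{2,1}\oplus\R n$, where $n$ is a spacelike unit vector, and identify $\Hy^2\subset\Hy^3$ with the future unit hyperboloids in $\R^{2,1}$ and $\R^{3,1}$. If $v$ is a spacelike unit vector and $x\in\Hy^3$, then $\langle v,x\rangle$ is the hyperbolic sine of the signed distance from $x$ to the plane $v^\perp$.

Let $P$ be a convex pleated plane, and $\ell_0$, $\ell_1$ be distinct leaves of $\mu$. A leaf lies \emph{between} $\ell_0$ and $\ell_1$ if it separates them or coincides with one of them. These leaves are linearly ordered, starting from $\ell_0$. Let $B$ be their total measure, which we assume is positive, and put $d:=\dist(\ell_0,\ell_1)$. For $0<s<B$, let $\ell(s)$ be the first leaf at which the accumulated measure is at least $s$, and set $\ell(0):=\ell_0$, $\ell(B):=\ell_1$. So a leaf of weight $\theta$ is repeated over an interval of length $\theta$. Note that $\theta<\pi$, since $C$ has interior points.

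Let $e(s)\in\R^{2,1}$ be the unit normal of $\ell(s)$ which points in the direction from $\ell_0$ to $\ell_1$. We say that $x\in\Hy^2$ is \emph{behind} $\ell(s)$ if $\langle e(s),x\rangle<0$. Setting $\delta(s,t):=\dist(\ell(s),\ell(t))$, we have
\begin{equation}\label{eq:delta}
\langle e(s),e(t)\rangle=\cosh\delta(s,t),\qquad\quad \delta(r,s)+\delta(s,t)\leq\delta(r,t),
\end{equation}
for $r\leq s\leq t$. Let $X(s)$ be the infinitesimal rotation of $\Hy^3$ about $\ell(s)$, given by
$$
X(s)v:=\langle v,n\rangle e(s)-\langle v,e(s)\rangle n,
$$
and let $g\colon[0,B]\to SO(3,1)$ be the Lipschitz solution of $g'=gX$, $g(0)=I$. Then $g(s)$ is the limit of ordered products of rotations about the leaves, i.e., it is the bending cocycle of Epstein and Marden. We use the following properties from their construction \cite{EM}, which hold after composing $P$ with an isometry of $\Hy^3$:
\begin{enumerate}
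\item[(i)] $P$ is $1$-Lipschitz, and $P=g(s)$ on $\ell(s)$. In particular $P$ fixes $\ell_0$ pointwise.
\item[(ii)] If $x$ lies on a geodesic segment joining $\ell(s)$ to $\ell(t)$, where $s<t$, then $P(x)=g(r)x$ for some $r\in[s,t]$.
\item[(iii)] $\Pi_s:=g(s)\Hy^2$ is a support plane of $C$, with outward normal $g(s)n$.
\end{enumerate}
We also need to know how the normals $e(s)$ change from one leaf to another.

\begin{lemma}\label{lem:gap}
Let $s<t$, and set $\xi:=e(t)-e(s)$, $\delta:=\delta(s,t)$. If $\delta>0$, then $\xi=2\sinh(\delta/2)\,x$, where $x$ is the midpoint of the common perpendicular of $\ell(s)$ and $\ell(t)$. If $\delta=0$, then $\xi$ is a limit of positive multiples of points of $\ell(s)$.
\end{lemma}

\begin{proof}
If $\delta>0$, parametrize the common perpendicular by $\sigma(\tau)=\cosh\tau\,x+\sinh\tau\,v$. Then $e(s)=\sigma'(-\delta/2)$ and $e(t)=\sigma'(\delta/2)$, which gives the first claim. If $\delta=0$, then $\langle\xi,\xi\rangle=0=\langle\xi,e(s)\rangle$ by \eqref{eq:delta}. So $\xi$ is zero or a null vector in the plane spanned by $\ell(s)$. For $x\in\ell(s)$ we have $\langle\xi,x\rangle=\langle e(t),x\rangle\leq0$. Hence $\xi$ is zero or future directed, and the second claim follows.
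\end{proof}

\section{The Moment Arm Identity}\label{sec:moment}

In this section we compute the function
$$
u(s):=\langle n,g(s)n\rangle,
$$
which records the position of $\Pi_s$ relative to $\Pi_0=\Hy^2$. These planes cross when $|u(s)|<1$, in which case $u(s)$ is the cosine of the exterior angle between them. In \cite{GS}, the moment arm of a point of $\Hy^2$ about a line is the hyperbolic sine of its signed distance to that line. Accordingly, we define the \emph{moment arm} of $x\in\Hy^2$ about $\Pi_0$ by
$$
m(x):=-\langle n,P(x)\rangle=\sinh\dist\big(P(x),\Pi_0\big).
$$
Bending can only shorten the moment arm. More precisely, by (i) and (iii),
\begin{equation}\label{eq:arm}
0\leq m(x)\leq\sinh\dist(x,\ell_0)=\langle e(0),x\rangle
\end{equation}
for every $x$ which is not behind $\ell_0$. Set
$$
\MA_0(s):=\cosh\delta(0,s)-1=\langle e(0),e(s)\rangle-1.
$$

\begin{theorem}\label{thm:moment}
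There is a function $\MA$ on $[0,B]$, with $\MA(0)=0$, such that $\MA$ and $\MA_0-\MA$ are nondecreasing, and
\begin{equation}\label{eq:moment}
u(t)=\cos t-\int_{[0,t]}\sin(t-s)\,d\MA(s).
\end{equation}
In particular, the measure $d\MA$ is nonnegative and its mass is at most $\cosh d-1$.
\end{theorem}

As the proof will show, $\MA$ is a limit of sums in which the width of each gap between leaves is weighted by the moment arm of its midpoint. If all the leaves coincided we would have $u(t)=\cos t$. So \eqref{eq:moment} measures the virtual work done in moving the leaves apart.

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Write $g(s)^{-1}n=u(s)n-W(s)$, where $W(s)\in\R^{2,1}$. Since $(g^{-1})'=-Xg^{-1}$,
\begin{equation}\label{eq:ode}
u'=-\langle W,e\rangle,\qquad\quad W'=u\,e
\end{equation}
almost everywhere, with $u(0)=1$ and $W(0)=0$. Furthermore,
\begin{equation}\label{eq:W}
m(x)=\langle W(r),x\rangle\qquad\text{whenever}\qquad P(x)=g(r)x.
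\end{equation}
We define
\begin{equation}\label{eq:M}
\MA(s):=\langle W(s),e(s)\rangle-\int_0^su(\tau)\,d\tau.
\end{equation}

Let $s<t$ and $\xi:=e(t)-e(s)$. We claim that there exists $r\in[s,t]$ with
\begin{equation}\label{eq:step}
0\leq\langle W(r),\xi\rangle\leq\langle e(0),\xi\rangle=\MA_0(t)-\MA_0(s).
\end{equation}
If $\delta(s,t)>0$, then $\xi$ is a positive multiple of the midpoint $x$ in Lemma \ref{lem:gap}. Choose $r$ as in (ii). Then \eqref{eq:step} follows from \eqref{eq:arm} and \eqref{eq:W}. If $\delta(s,t)=0$, take $r=s$, apply \eqref{eq:arm} and \eqref{eq:W} to the points of $\ell(s)$, and pass to the limit in Lemma \ref{lem:gap}.

By the second equation in \eqref{eq:ode},
\begin{align*}
\MA(t)-\MA(s)=\langle W(r),\xi\rangle
&+\int_s^ru(\tau)\big(\langle e(\tau),e(s)\rangle-1\big)\,d\tau\\
&+\int_r^tu(\tau)\big(\langle e(\tau),e(t)\rangle-1\big)\,d\tau.
\end{align*}
By \eqref{eq:delta}, the sum of the two integrals is at most
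$
(t-s)\big(\cosh\delta(s,t)-1\big)\max|u|
$
in absolute value. Now partition any interval $[a,b]\subset[0,B]$ into subintervals $[t_{i-1},t_i]$ of length at most $\varepsilon$, and add these relations. Since $\sum\delta(t_{i-1},t_i)\leq d$, and $\cosh-1$ is superadditive on $[0,\infty)$, the integrals contribute at most $\varepsilon(\cosh d-1)\max|u|$. Using \eqref{eq:step} and letting $\varepsilon\to0$, we obtain
$$
0\leq\MA(b)-\MA(a)\leq\MA_0(b)-\MA_0(a).
$$
Finally, \eqref{eq:ode} and \eqref{eq:M} give $u'(t)=-\int_0^tu-\MA(t)$ almost everywhere, with $u(0)=1$. The solution of this equation is \eqref{eq:moment}.
\end{proof}

\section{Separation of Support Planes}\label{sec:separation}

Here we use the fact that $\partial C$ is a topological plane. The next result is a form of the roof argument of Bridgeman and Canary \cite{Br,BC}, which also underlies \eqref{eq:bcy}. We include a proof suited to our setting.

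\begin{proposition}\label{prop:separation}
If $\pi\leq t\leq B$, then $u(t)\leq-1$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:moment}, $u(\pi)\leq-1$. Suppose that $u(t)>-1$ for some $t>\pi$. Since $u$ is Lipschitz, \eqref{eq:ode} yields a point $s>\pi$ where
$$
-1<u(s)<0,\qquad\quad p:=\langle W(s),e(s)\rangle<0.
$$
Then $\Pi_0$ and $\Pi_s$ cross. Let $H_0$, $H_s$ be the closed half-spaces which contain $C$ and are bounded by these planes. The boundary of the wedge $D:=H_0\cap H_s$ is a topological plane. It contains the geodesics $\ell_0=P(\ell_0)$ and $\ell:=P(\ell(s))$, which are disjoint because $s>\pi$ and no leaf has weight $\pi$ or more.

Write $W(s)=p\,e(s)+V$, where $V$ is orthogonal to $e(s)$. By \eqref{eq:arm} and \eqref{eq:W}, $\langle V,x\rangle\geq0$ on $\ell(s)$. So $V$ is zero or a past directed causal vector, and hence $\langle V,x\rangle\geq0$ on all of $\Hy^2$. It follows that, for every $x$ behind $\ell(s)$,
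$$
-\langle n,g(s)x\rangle=\langle W(s),x\rangle\geq p\,\langle e(s),x\rangle>0.
$$
Thus the open half-plane $\Pi_s^-\subset\Pi_s$ formed by these points $g(s)x$ lies in the interior of $H_0$. So $\Pi_s^-$ is one of the two components of $\partial D\setminus\ell$. Since $\ell_0\subset\Pi_0$, the geodesic $\ell_0$ lies in the other component.

Let $\rho\colon\partial D\to\partial C$ be the radial projection toward an interior point of $C$. This map is an embedding which fixes $\ell$ and $\ell_0$ pointwise, and preserves the boundary orientations. Hence, once $\ell$ is given a direction, $\rho$ sends the left and right sides of $\ell$ in $\partial D$ into the left and right sides of $\ell$ in $\partial C$, respectively. By (iii), the maps $g(s)\colon\Hy^2\to\Pi_s$ and $P\colon\Hy^2\to\partial C$ both carry the orientation given by $n$ to the boundary orientation, and they agree on $\ell(s)$. So $\rho(\Pi_s^-)$ lies in the image under $P$ of the half-plane behind $\ell(s)$, while $\rho(\ell_0)=P(\ell_0)$ lies in the image of the other half-plane. This is a contradiction, since $\ell_0$ is behind $\ell(s)$.
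\end{proof}

\section{Domes with Three Bending Lines}\label{sec:domes}

For a given value of $d$, the integral in \eqref{eq:moment} at $t=B$ is largest when $\MA=\MA_0$ and all the mass sits at $s=B-\pi/2$. We now show that this configuration occurs for a dome.

\begin{proposition}\label{prop:dome}
For each $0<\theta\leq\pi/2$ there is a convex pleated plane whose lamination consists of three leaves $\ell_0$, $\ell_*$, $\ell_1$, with weights $\pi/2$, $\theta$, $\pi/2$, such that $\ell_*$ separates $\ell_0$ from $\ell_1$ and
$$
\cosh\dist(\ell_0,\ell_1)=2-\cos\theta.
$$
\end{proposition}

\begin{proof}
We use the upper half-space model, with coordinates $(x,y)$ on $\C$. Set
$$
a:=(0,1),\qquad a':=(0,-1),\qquad b:=(\sin\theta,-\cos\theta),\qquad b':=(\sin\theta,2-\cos\theta).
$$
Let $D_1$, $D_2$ be the open unit disks with diameters $aa'$ and $bb'$, and put
$$
D_0:=\{x<0\},\qquad D_3:=\{x>\sin\theta\},\qquad \Omega:=D_0\cup D_1\cup D_2\cup D_3.
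$$
The circles $\partial D_1$ and $\partial D_2$ meet at $a$ and $b$. Their centers are at distance $2\sin(\theta/2)$, so they meet at angle $\theta$. Also $a'$ lies outside the closure of $D_2$, since its squared distance to the center of $D_2$ is $5-4\cos\theta>1$. The half turn about the midpoint of $ab$ exchanges $a$ with $b$, $a'$ with $b'$, and $D_i$ with $D_{3-i}$.

The set $\Lambda:=\widehat\C\setminus\Omega$ consists of $\infty$ and the part of the strip $0\leq x\leq\sin\theta$ outside $D_1\cup D_2$. Each vertical line in the interior of this strip meets the open segment $ab\subset D_1\cap D_2$, and so meets $D_1\cup D_2$ in an interval. The boundary lines of the strip meet $D_1\cup D_2$ in the open segments $aa'$ and $bb'$. Thus $\Lambda$ is a union of vertical rays together with $\infty$. In particular it is connected, and $\Omega$ is a simply connected domain. So the dome of $\Omega$ is a convex pleated plane \cite{EM}.

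Each circle $\partial D_i$ spans a support plane of the convex hull of $\Lambda$. The corresponding face $F_i$ of the dome is the convex hull of $\Lambda\cap\partial D_i$. The set $\Lambda\cap\partial D_0$ is the arc from $a$ to $a'$ through $\infty$. Since $\theta\leq\pi/2$, the short arc of $\partial D_1$ from $a'$ to $b$ stays in the strip, and $\Lambda\cap\partial D_1$ consists of this arc and the point $a$. Let $\ell_0$, $\ell_*$, $\ell_1$ be the geodesics with endpoints $\{a,a'\}$, $\{a,b\}$, $\{b,b'\}$. Then $F_0$ is a half-plane bounded by $\ell_0$, and $F_1$ is the region of its plane bounded by $\ell_0$ and $\ell_*$. By symmetry, $F_2$ is bounded by $\ell_*$ and $\ell_1$, and $F_3$ by $\ell_1$. The union of the four faces is a complete surface without boundary, so it is the whole dome. The bending angles are the angles between consecutive circles $\partial D_i$, namely $\pi/2$, $\theta$, $\pi/2$.

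It remains to compute the intrinsic distance $d$ between $\ell_0$ and $\ell_1$, for which we use Theorem \ref{thm:moment} with $B=\pi+\theta$. Let $e_0$, $e_*$, $e_1$ be the normals of the three leaves in $\Hy^2$, and set $s_*:=\pi/2+\theta$. Since $\ell_*$ is asymptotic to $\ell_0$ within $F_1$, and to $\ell_1$ within $F_2$, we have $\langle e_0,e_*\rangle=\langle e_*,e_1\rangle=1$. So $\MA_0$ vanishes on $[0,s_*]$ and is constant on $(s_*,B]$. Hence $d\MA$ is concentrated at $s_*$, and $u(s)=\cos s$ on $[0,s_*]$. Then \eqref{eq:ode} gives
$$
W(s_*)=e_0+(\sin s_*-1)\,e_*,
$$
and, by \eqref{eq:M}, the mass of $d\MA$ is
$$
\langle W(s_*),e_1-e_*\rangle=\langle e_0,e_1\rangle-1=\cosh d-1.
$$
The planes $\Pi_0$ and $\Pi_B$ are spanned by the circles $\partial D_0$ and $\partial D_3$, which bound disjoint disks and are tangent at $\infty$. So $u(B)=-1$. As $B-s_*=\pi/2$, the identity \eqref{eq:moment} becomes
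$$
-1=-\cos\theta-(\cosh d-1),
$$
which completes the proof.
\end{proof}

\section{The Main Result}\label{sec:main}

We now combine the moment arm identity (Theorem \ref{thm:moment}) with Propositions \ref{prop:separation} and \ref{prop:dome} to obtain the following refinement of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:main2}
Let $\ell_0$, $\ell_1$ be leaves of the bending lamination of a convex pleated plane, $d$ be their distance in $\Hy^2$, and $B>\pi$ be the total measure of the leaves between them, including $\ell_0$ and $\ell_1$. Then
\begin{equation}\label{eq:main2}
\cosh d\geq
\begin{cases}
2+\cos B, & B\leq3\pi/2,\\
2+B-3\pi/2, & B\geq3\pi/2.
\end{cases}
\end{equation}
For each $B\in(\pi,3\pi/2]$ equality is attained. It holds only if the measure between $\ell_0$ and $\ell_1$ is carried by $\ell_0$, $\ell_1$, and one diagonal of the ideal quadrilateral which they span, with weights $\pi/2$, $\pi/2$, and $B-\pi$ respectively.
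\end{theorem}

\begin{proof}
First suppose that $B\leq3\pi/2$. By Proposition \ref{prop:separation} and Theorem \ref{thm:moment},
\begin{equation}\label{eq:chain}
1+\cos B\leq\cos B-u(B)=\int_{[0,B]}\sin(B-s)\,d\MA(s)\leq\MA(B)\leq\MA_0(B).
\end{equation}
Since $\MA_0(B)=\cosh d-1$, this gives \eqref{eq:main2}. Equality is attained by Proposition \ref{prop:dome}, with $\theta=B-\pi$.

Next suppose that $B\geq3\pi/2$, and put $\tau:=B-\pi/2\geq\pi$. Integrating \eqref{eq:moment} over $[\pi,\tau]$, adding its value at $B$, and using $\cos B+\sin\tau=0$, we find
$$
-u(B)-\int_\pi^\tau u(t)\,dt=\int_{[0,B]}\chi\,d\MA,
\qquad
\chi(s):=
\begin{cases}
-\cos s, & 0\leq s\leq\pi,\\
1, & \pi\leq s\leq\tau,\\
\sin(B-s), & \tau\leq s\leq B.
\end{cases}
$$
The left hand side is at least $1+\tau-\pi$, by Proposition \ref{prop:separation}. The right hand side is at most $\cosh d-1$, since $\chi\leq1$. So \eqref{eq:main2} holds in this case as well.

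It remains to examine equality when $B\leq3\pi/2$. Then $d>0$, and all inequalities in \eqref{eq:chain} are equalities. So $d\MA$ is concentrated at $B-\pi/2$, the only point of $[0,B]$ where $\sin(B-s)=1$. Also $\MA=\MA_0$, because $\MA_0-\MA$ is nondecreasing and vanishes at both ends. Therefore
$$
\dist\big(\ell_0,\ell(s)\big)=
\begin{cases}
0, & s<B-\pi/2,\\
d, & s>B-\pi/2.
\end{cases}
$$
Exchanging the roles of $\ell_0$ and $\ell_1$ gives, for almost every $s$,
$$
\dist\big(\ell(s),\ell_1\big)=
\begin{cases}
d, & s<\pi/2,\\
0, & s>\pi/2.
\end{cases}
$$
Every leaf between $\ell_0$ and $\ell_1$ meets their common perpendicular. If such a leaf is at distance $d$ from one of them, then it passes through the opposite end of the perpendicular, and so it coincides with the other. Hence $\ell(s)=\ell_0$ for almost all $s<\pi/2$, and $\ell(s)=\ell_1$ for all $s>B-\pi/2$. For almost all remaining $s$, the leaf $\ell(s)$ separates $\ell_0$ from $\ell_1$ and is asymptotic to both. So it is a diagonal of the quadrilateral. The two diagonals cross, so only one of them can be a leaf.
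\end{proof}

Theorem \ref{thm:main} now follows quickly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ be an open geodesic arc of length $L$ transverse to the lamination of a convex pleated plane. Then $\mu(\gamma)$ is the supremum of the measures $B$ of its compact subarcs, and we need only consider those with $B>\pi$. Let $\ell_0$, $\ell_1$ be the first and last leaves which meet such a subarc. Then $d<L$, and $B$ is the measure of the leaves between $\ell_0$ and $\ell_1$.

If $L>\arccosh2$, then either $B\leq3\pi/2$, or else $B<3\pi/2+\cosh L-2$ by \eqref{eq:main2}. This proves \eqref{eq:long}. If $L\leq\arccosh2$, then $\cosh d<2$, so \eqref{eq:main2} forces $B<3\pi/2$ and $2+\cos B<\cosh L$. The last inequality is equivalent to
$$
\sin\big((B-\pi)/2\big)<\sinh(L/2),
$$
which gives the upper bound in \eqref{eq:exact}.

For the lower bound, let $0<\theta<2\arcsin(\sinh(L/2))$. Then $\theta<\pi/2$ and $2-\cos\theta<\cosh L$. So, in the pleated plane of Proposition \ref{prop:dome}, the common perpendicular of $\ell_0$ and $\ell_1$ is contained in an open geodesic arc of length $L$. This arc crosses all three leaves, and hence $c_1(L)\geq\pi+\theta$. Letting $\theta$ increase to $2\arcsin(\sinh(L/2))$ yields \eqref{eq:exact}.
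\end{proof}

\begin{note}\label{note:compare}
The bound \eqref{eq:bcy} corresponds to the inequality $\cosh d\geq2+\cos B$ for $\pi\leq B\leq2\pi$. Since $\cos B<B-3\pi/2$ for $B>3\pi/2$, the estimate \eqref{eq:long} is strictly better for $\arccosh2<L\leq2\arcsinh1$. At the right end of this interval it gives $3\pi/2+1$ in place of $2\pi$. We make no claim that \eqref{eq:long} is optimal.
\end{note}

\begin{note}\label{note:planar}
The extremal domes cannot be seen in a planar cross section. Suppose that all leaves are orthogonal to one geodesic, so that $P$ is generated by a complete convex curve in a hyperbolic plane. Let $\psi\in[0,\pi]$ be the angle which this curve makes with the geodesics issuing from its initial ideal point. Then $d\psi=d\mu-\sin\psi\,dt$, where $t$ is arclength, and so $\|\mu\|_L\leq\pi+L$. This value is approached by a horocyclic arc joined to its center by two rays, and it is strictly less than the right hand side of \eqref{eq:exact}. The excess in Proposition \ref{prop:dome} comes from the diagonal leaf, which crosses the common perpendicular of the other two obliquely.
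\end{note}

\end{document}
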